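\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Morse--Novikov number and cyclic tunnel number]
{On the Morse--Novikov number and the cyclic tunnel number of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an oriented link $L$ in $S^3$, let $t_\infty(L)$ be the least number of tunnels whose removal from the exterior of $L$ leaves an irreducible manifold whose infinite cyclic covering has free fundamental group. We prove that the Morse--Novikov number of $L$ equals $2t_\infty(L)$. This sharpens Pajitnov's inequality $\MN(L)\leq 2t(L)$ to an equality and gives new upper bounds for $\MN(L)$.
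\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $L$ is an oriented link in $S^3$, $C_L$ is its exterior, and $\xi:\pi_1(C_L)\to\Z$ is the linking number with $L$. We shall compare three invariants, of which the last is new.

\medskip
{\it A. Tunnel number.}
A {\it system of $m$ tunnels} is a family of $m$ disjoint properly embedded arcs in $C_L$. Its {\it exterior} $X$ is the complement in $C_L$ of an open regular neighbourhood of the arcs. The tunnel number $t(L)$ of B.~Clark \cite{Cl} is the least $m$ for which $X$ can be a handlebody.

\medskip
{\it B. Morse--Novikov number.}
Call a Morse map $C_L\to S^1=\R/\Z$ {\it regular} if it belongs to the class $\xi$ and restricts to a fibration of $\pr C_L$.\footnote{One often requires this fibration to come from a framing of $L$. This makes no difference: in Subsection \ref{ss:end} the fibration can be prescribed.}
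The least number of critical points of a regular Morse map is the Morse--Novikov number $\MN(L)$ of A.~Pajitnov, L.~Rudolph and C.~Weber \cite{PRW}. It vanishes exactly for fibred links. M.~Hirasawa and L.~Rudolph \cite{HR} proved that $\MN(K)\leq 4g_f(K)$ for a knot $K$ of free genus $g_f(K)$. A.~Pajitnov \cite{P} obtained the stronger estimate
\begin{equation}\label{f:P}
\MN(L)\leq 2t(L).
\end{equation}
It has since been extended to sutured manifolds by K.~Baker and F.~Manjarrez-Guti\'errez \cite{BM}, and to all classes that fibre the boundary by L.~Chen, H.~Endo and A.~Pajitnov \cite{CEP}. For an oriented link, both extensions give back the upper bound \eqref{f:P}.

K.~Baker \cite{Ba} proved that $\MN$ is additive under connected sum of knots. So a sum of $n$ non-fibred two-bridge knots, which has $n+1$ bridges, satisfies $\MN=2t=2n$. Hence \eqref{f:P} cannot be improved in terms of $t(L)$ alone, and a finer invariant is needed.

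\medskip
{\it C. Cyclic tunnel number.}
If $X$ is the exterior of a system of tunnels, then $\xi$ restricts to an epimorphism $\pi_1(X)\to\Z$, which we also denote by $\xi$. We call the system {\it cyclically free} if $X$ is irreducible and
$$\Ker\big(\xi:\pi_1(X)\to\Z\big)$$
is a free group, of finite or infinite rank. Irreducibility is automatic when $L$ is a knot or a non-split link. The {\it cyclic tunnel number} $t_\infty(L)$ is the least number of tunnels in a cyclically free system. Since subgroups of free groups are free,
$$t_\infty(L)\leq t(L).$$

\subsection{Main results}
Replacing $t$ by $t_\infty$ turns \eqref{f:P} into an equality.

\begin{theo}\label{t:main}
Every oriented link $L$ in $S^3$ satisfies
$$\MN(L)=2t_\infty(L).$$
\end{theo}

The case of no tunnels is a form of J.~Stallings' fibration theorem \cite{St}. The formula also holds for other $3$-manifolds and other classes, see Section \ref{s:gen}.

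For the upper bound a weaker hypothesis suffices. Call an epimorphism $\xi:G\to\Z$ {\it ascending} if there are an element $s\in G$ with $\xi(s)=\pm1$ and a free subgroup $\Phi\subset G$ such that
\begin{equation}\label{f:asc}
s\Phi s^{-1}\subset\Phi,\qquad \Ker\xi=\bigcup_{k\geq0}s^{-k}\Phi s^k .
\end{equation}
An epimorphism with free kernel is ascending.

\begin{theo}\label{t:asc}
If $L$ has a system of $m$ tunnels whose exterior $X$ is irreducible and for which $\xi:\pi_1(X)\to\Z$ is ascending, then $\MN(L)\leq 2m$.
\end{theo}

Thus a presentation of $\pi_1(X)$ can be enough to bound $\MN(L)$ from above. The following consequences are proved in Section \ref{s:ex}.

\begin{coro}\label{c:surf}
Let $S$ be a properly embedded surface, possibly one-sided, which cuts $C_L$ into handlebodies. Assume that each component of $S$ has non-empty boundary and contains a loop with non-zero linking number with $L$. Then $\MN(L)\leq-2\chi(S)$.
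\end{coro}

\begin{coro}\label{c:cross}
If $L$ bounds a connected non-orientable surface $S$ whose exterior is a handlebody, then $\MN(L)\leq 2b_1(S)-2$.
\end{coro}

For a $2$-string tangle $T$, let $D(T)$ be the link obtained by joining the two left ends to each other and the two right ends to each other. Let $N(T)$ be the link obtained by joining the two upper ends and the two lower ends. Tangles are added from left to right.

\begin{coro}\label{c:mont}
Let $L=N(T_1+\dots+T_r)$ be a non-split Montesinos link, with $T_i$ rational. Assume that one of the two left ends of each $T_i$ is incoming and the other is outgoing; this holds whenever some $T_i$ has even denominator. If exactly $k$ of the oriented links $D(T_i)$ are not fibred, then
$$\MN(L)\leq 2\max(1,k).$$
\end{coro}

\begin{coro}\label{c:gap}
For every even $n\geq2$ there is a hyperbolic knot $K$ with $t_\infty(K)=1$, $\MN(K)=2$ and $t(K)=n$.
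\end{coro}

\section{Proof of Theorems \ref{t:main} and \ref{t:asc}}\label{s:proof}

Write $M=C_L$ and $\MN=\MN(L)$. We use only the following properties of the pair $(M,\xi)$:
\begin{itemize}
\item[$(*)$] $M$ is a compact connected oriented $3$-manifold, $\pr M$ is a non-empty union of tori, and $\xi:\pi_1(M)\to\Z$ is an epimorphism which is non-zero on each of these tori.
\end{itemize}

A surface is called {\it incompressible} if its components are two-sided and $\pi_1$-injective, and none is a sphere. Cutting a manifold along such a surface gives $\pi_1$-injective pieces. Gluing irreducible manifolds along such a surface gives an irreducible manifold. Besides these facts and the loop theorem we need two classical results.

\begin{itemize}
\item {\it The product theorem} \cite[Theorem 10.2]{He}. Let $B$ be a compact connected orientable irreducible $3$-manifold, and let $F\subset\pr B$ be a compact connected surface with $\pr F\neq\varnothing$. If $\pi_1(F)\to\pi_1(B)$ is an isomorphism, then $(B,F)\cong(F\times I,F\times0)$. (When $F$ is a disc, $B$ is a ball by irreducibility.)
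\item {\it A consequence of Kurosh's theorem.} If $A$ is a free factor of a group $G$ and $P$ is a subgroup with $A\subset P\subset G$, then $A$ is a free factor of $P$.
\end{itemize}

\subsection{From a Morse map to tunnels}
For links the following lemma is known \cite{PRW}. We prove it under the assumptions $(*)$.

\begin{lemm}\label{l:conn}
Some regular Morse map with $\MN$ critical points has a connected regular level.
\end{lemm}

\begin{proof}
Among all regular levels of all such maps $f$, choose a level $R$ with the least number $e$ of components. Cutting along $R$ gives a cobordism $Y$ from $R_-$ to $R_+$ and a function $f:Y\to[0,1]$. Let $\Delta$ be the dual graph. Its $v$ vertices are the components of $Y$, and its $e$ edges are the components of $R$, oriented by $f$. The class $\xi$ is induced from the cocycle equal to $1$ on every edge. So $\Delta$ is connected and is not a tree, and $v\leq e$.

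Now modify $f$ away from $R_\pm$. On each component of $Y$ meeting both $R_-$ and $R_+$, move the critical points of indices $0,1$ below the level $\frac12$ and the others above it. This is done as in \cite[\S4]{Mi}, with a gradient tangent to $\pr M$. The level $\frac12$ of such a component is connected, because the component is obtained from a collar of this level by attaching $2$- and $3$-handles. On every other component, rescale $f$ so that it omits the value $\frac12$.

By the choice of $R$, at least $e$ components of $Y$ meet both $R_-$ and $R_+$. Hence $v=e$, and each vertex has an incoming and an outgoing edge. So $\Delta$ is an oriented cycle and $\xi$ is divisible by $e$. Therefore $e=1$.
\end{proof}

\begin{prop}\label{p:lower}
We have $\MN=2m$ for an integer $m$, and $M$ has a cyclically free system of $m$ tunnels.
\end{prop}

\begin{proof}
Cut $M$ along a connected level $R$ given by Lemma \ref{l:conn}. The resulting cobordism $Y$ is connected. There are no critical points of index $0$ or $3$, since these could be cancelled \cite[\S8]{Mi}. As $\chi(R_-)=\chi(R_+)$, the indices $1$ and $2$ occur equally often, say $m$ times each. Order the critical points by index and let $\Sigma$ be the middle level. It is connected and has non-empty boundary. Then $Y$ is $\Sigma\times[0,1]$ with $m$ lower $2$-handles attached to $\Sigma\times0$ and $m$ upper $2$-handles attached to $\Sigma\times1$.

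Each of these handles meets $R_-\cup R_+$ in two discs. Since $R$ is connected, we can isotope the gluing map $R_+\to R_-$, relative to the boundary, so that it takes the discs of the $i$-th upper handle to those of the $i$-th lower handle. These two handles then form a solid torus $V_i\subset M$. (Handles are paired in this way in D.~Asimov's theory of round handles \cite{As}.)

Let $R^\circ$ be $R$ without the interiors of the $2m$ discs. Choose disjoint proper arcs $a_i\subset R^\circ$, with $a_i$ joining $\pr R$ to one of the discs of $V_i$. Cutting $R^\circ$ along them gives a connected surface $R'$. Let $X$ be the closure of the complement in $M$ of the $V_i$ and of regular neighbourhoods of the $a_i$. For each $i$ we have removed a neighbourhood of a loop joined to $\pr M$ by an arc. Sliding both ends of the loop along this arc onto $\pr M$ shows that $X$ is the exterior of a system of $m$ tunnels.

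By construction, $X$ is obtained from the handlebody $\Sigma\times[0,1]$ by identifying a copy of $R'$ in $\Sigma\times1$ with a copy of $R'$ in $\Sigma\times0$. The complement of either copy in $\Sigma$ consists of $m$ annuli, each a neighbourhood of an attaching circle together with an arc $a_i$. Such an annulus meets $R'$ in one whole boundary circle and in an arc of the other. So $\Sigma$ is obtained from either copy of $R'$, up to homotopy, by attaching $m$ one-cells.

It follows that $R'$ is incompressible and $X$ is irreducible. The infinite cyclic covering of $X$ is a chain of copies of $\Sigma\times[0,1]$ glued along copies of $R'$. Adding one copy at either end of a finite subchain replaces its fundamental group by the free product with a free group of rank $m$. So the fundamental group of the covering is free.
\end{proof}

\subsection{Compressions in the infinite cyclic covering}
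Call a Morse map $f:X\to S^1$ {\it outward} if $df(\nu)>0$ for some outward pointing vector field $\nu$ along $\pr X$. By a partition of unity, it is equivalent to ask that $f$ have positive outward derivative at each critical point of $f|\pr X$. The main step is the next proposition.

\begin{prop}\label{p:key}
Let $X$ be a compact connected oriented irreducible $3$-manifold with non-empty boundary. Let $\xi:\pi_1(X)\to\Z$ satisfy \eqref{f:asc} with $\xi(s)=1$. Then $\xi$ contains an outward Morse map with exactly $-\chi(X)$ critical points, all of index $1$.
\end{prop}

This is a geometric counterpart of the presentations of mapping tori of free groups found by M.~Feighn and M.~Handel \cite{FH}. Compressions in infinite cyclic coverings of knot exteriors were studied by B.~Freedman and M.~Freedman \cite{FF}. We do not use the results of these papers. The proof takes up this subsection and the next.

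Let $\bar X\to X$ be the infinite cyclic covering, and let $\tau$ be the deck transformation corresponding to $s$. Every finitely generated subgroup of $\pi_1(\bar X)=\Ker\xi$ is free. Therefore {\it a compact incompressible surface in $\bar X$ has no closed components.}

Represent $\xi$ by a map $X\to S^1$ whose level $0$ is regular and incompressible \cite[Lemma 6.5]{He}. Lift it to $u:\bar X\to\R$, so that $u\circ\tau=u+1$. Since $X$ cut along this level is irreducible, so is $\bar X$.

Interiors and frontiers of subsets of $\bar X$ are taken in the topology of $\bar X$. A {\it half} is a connected $3$-dimensional submanifold $U\subset\bar X$, closed as a subset, such that
\begin{enumerate}
\item[(a)] $\{u\leq-c\}\subset U\subset\{u\leq c\}$ for some $c$;
\item[(b)] the frontier of $U$ is a properly embedded incompressible surface;
\item[(c)] $U\subset\Int\tau U$.
\end{enumerate}

Halves exist. Indeed, take a compact connected set $C$ which meets $\tau C$ and whose translates cover $\bar X$. For large $l$ the connected set $\bigcup_{j\leq-l}\tau^jC$ lies in $\{u\leq0\}$ and contains some $\{u\leq-c\}$. The component $U$ of $\{u\leq0\}$ containing it satisfies (a) and (b). The connected set $\tau^{-1}U$ meets $U$ and lies in $\{u\leq-1\}$, which gives (c).

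For halves $U\subset U'$ let $[U,U']$ be the closure of $U'\setminus U$. Suppose that $U\subset\Int U'$. Then $U$ and the components of the compact manifold $[U,U']$ are $\pi_1$-injective in $\bar X$. Moreover $[U,U']$ is irreducible. Indeed, a sphere in its interior bounds a ball in $\bar X$, and this ball misses both frontiers, because all their components reach $\pr\bar X$.

\begin{lemm}\label{l:step}
Let $U$ be a half with frontier $F$. There is a half $U'$, with frontier $F'$, such that $U\subset\Int U'$, $U'\subset\Int\tau U$, and:
\begin{enumerate}
\item[(i)] the boundary of $B=[U,U']$ consists of $F$, $F'$ and annuli, each joining a circle of $\pr F$ to a circle of $\pr F'$;
\item[(ii)] $W=[U',\tau U]$ is obtained from $F'\times I$, where $F'=F'\times0$, by attaching $1$-handles to $F'\times1$, and $\tau F$ lies in the interior of the resulting upper boundary $Q$ of $W$.
\end{enumerate}
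\end{lemm}

\begin{proof}
Put $Y=[U,\tau U]$. Let $A$ be a thin collar of $\pr F$ in $Y\cap\pr\bar X$, and let $Q$ be the closure of $\pr Y\setminus(F\cup A)$. We take for $W$ the maximal compression body of $Q$ in $Y$, in the sense of F.~Bonahon \cite{Bo}.

That is, start with a collar of $Q$ in $Y$ whose vertical boundary occupies half of $A$. Add $2$-handles in $Y$ along compressing discs of the inner boundary for as long as possible. Then add the balls bounded by the spherical components of the inner boundary. Let $W$ be the result, $F'$ its inner boundary, and $B$ the closure of $Y\setminus W$. Then (i) holds.

The surface $F'$ is $\pi_1$-injective in $B$ by the loop theorem. It is $\pi_1$-injective in $W$, since $W$ is obtained from $F'\times I$ by adding $0$- and $1$-handles. So $F'$ is incompressible in $Y$, hence in $\bar X$, and it has no closed components. By (i), every component of $B$ then meets $F$. Thus $U'=U\cup B$ is connected. Since $B$ misses $\tau F$, we have $U'\subset\Int\tau U\subset\Int\tau U'$, and $U'$ is a half.

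Finally, $\tau U=U'\cup W$ is connected, so every component of $W$ meets $F'$. Hence the $0$-handles can be cancelled, which gives (ii).
\end{proof}

Start with any half $U_0$ and put $U_{n+1}=U_n'$. Let $F_n$ be the frontier of $U_n$, and set
$$B_n=[U_n,U_{n+1}],\qquad W_n=[U_{n+1},\tau U_n].$$

\subsection{The compressions stop}
We shall show that some $B_n$ is a product. Choose a compact connected polyhedron $K\subset U_0$ containing $F_0$, and a base point $x_0\in K$. For a half $U\supset U_0$ put
$$U^+=K\cup[U_0,U],\qquad
G(U)=\operatorname{Im}\big(\pi_1(U^+,x_0)\to\pi_1(\bar X,x_0)\big).$$
The polyhedron $U^+$ is compact and connected. We have $U=U_0\cup U^+$ and $U_0\cap U^+=K$, so
\begin{equation}\label{f:gen}
\pi_1(U)\text{ is generated by }\pi_1(U_0)\text{ and }G(U).
\end{equation}
Let $H$ be the union of the increasing sequence of groups $G(\tau^nU_0)$, $n\geq0$.

\begin{lemm}\label{l:H}
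The group $H$ is free.
\end{lemm}

\begin{proof}
(This is immediate when $\Ker\xi$ is free.) Lift a triangulation of $X$ to $\bar X$, with $x_0$ as a vertex. In each $\tau$-orbit of vertices choose a vertex $w$ and a path $p_w$ from $x_0$ to $w$, taking $x_0$ and the constant path for the orbit of $x_0$. Join $x_0$ to $\tau^jw$ by the lift of $s^j$ followed by $\tau^jp_w$. Each oriented edge $e$ now defines an element $g_e\in\Ker\xi$, and $g_{\tau e}=sg_es^{-1}$.

The function $u$ is bounded below on the union of the sets $(\tau^nU_0)^+$. So $H$ lies in the subgroup generated by the elements $s^jg_es^{-j}$, with $j\geq0$ and $e$ in a finite set of edges. By \eqref{f:asc}, all these elements belong to one free group $s^{-k}\Phi s^k$.
\end{proof}

\begin{lemm}\label{l:factor}
The group $G(U_n)$ is a free factor of $G(\tau^nU_0)$.
\end{lemm}

\begin{proof}
Consider the chain of halves
$$U_n\subset\tau U_{n-1}\subset\tau^2U_{n-2}\subset\dots\subset\tau^nU_0 .$$
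Let $U\subset V$ be consecutive terms. Then $[U,V]$ is a translate of some $W_i$, so it consists of a collar of the frontier of $U$ and of $1$-handles. The cores of these handles, joined to $x_0$ through the collar and $U^+$, give loops $e_1,\dots,e_l$. They freely generate a group $E$ with $\pi_1(V)=\pi_1(U)*E$, and this free product embeds in $\pi_1(\bar X)$. The group $G(V)$ is generated by $G(U)\subset\pi_1(U)$ and $E$. Hence $G(V)=G(U)*E$.
\end{proof}

\begin{lemm}\label{l:P}
There is a finitely generated subgroup $P\subset H$ containing all the groups $G(U_n)$.
\end{lemm}

\begin{proof}
We use the method of Stallings' proof of Kneser's conjecture, see \cite[Chapters 6 and 7]{He}. By Lemma \ref{l:H} we can write $H=\pi_1(\Gamma)$, where $\Gamma$ is a wedge of circles. Choose a based map
$$g:\bigcup_n(\tau^nU_0)^+\to\Gamma$$
inducing the natural epimorphism onto $H$. The compact set $g(K)$ lies in a finite subwedge $\Gamma_0$. Put $P=\pi_1(\Gamma_0)$.

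Fix $n\geq1$ and let $Z=[U_0,U_n]$. By Lemma \ref{l:step}(i), $\pr Z$ consists of $F_0$, $F_n$ and a family $A$ of annuli joining their boundaries. After a homotopy of $g|U_n^+$ relative to $K$, we may assume that $g(A)\subset\Gamma_0$. The image $g(U_n^+)$ lies in a finite subwedge $\Gamma_1\supset\Gamma_0$. Let $\Lambda$ consist of the midpoints of the circles of $\Gamma_1$ that are not in $\Gamma_0$.

By a further homotopy, relative to $K\cup A$, make $g|Z$ transverse to $\Lambda$. Then $D=Z\cap g^{-1}(\Lambda)$ is a two-sided surface with $\pr D\subset F_n$. As $\Gamma_1$ is a graph, compressions of $D$ are realized by homotopies of $g$ supported in the interior of $Z$. So we may assume that the components of $D$ are $\pi_1$-injective in $Z$.

The components of $Z$ are $\pi_1$-injective in $\bar X$, so $g$ is $\pi_1$-injective on them. Since $g$ is constant on each component of $D$, these components are discs or spheres. The boundary of each disc bounds a disc in $F_n$, because $F_n$ is incompressible. By irreducibility, each component of $D$ therefore cuts off from $Z$ a ball disjoint from $F_0\cup A$.

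Consequently every based loop in $U_n^+$ can be pushed off $D$. Its image then lies in $\Gamma_1\setminus\Lambda$, which deformation retracts to $\Gamma_0$. Thus $G(U_n)\subset P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Since $P$ is finitely generated, for all large $n$ we have
$$G(U_n)\subset G(U_{n+1})\subset P\subset G(\tau^nU_0).$$
By Lemma \ref{l:factor} and Kurosh's theorem, $G(U_n)$ is then a free factor of both $G(U_{n+1})$ and $P$. So the ranks of the free groups $G(U_n)$ are eventually non-decreasing and bounded by the rank of $P$. A free factor of the same finite rank is the whole group. Hence $G(U_n)=G(U_{n+1})$ for some $n$, and $\pi_1(U_n)=\pi_1(U_{n+1})$ by \eqref{f:gen}.

The incompressible surface $F_n$ splits $\pi_1(U_{n+1})$ as a graph of groups, whose vertices are $U_n$ and the components of $B_n$. The vertex group $\pi_1(U_n)$ is the whole group. So the graph is a tree, that is, each component of $B_n$ contains exactly one component of $F_n$. By the normal form theorem for amalgams, the inclusion of this component is an isomorphism on $\pi_1$. The product theorem gives $B_n\cong F_n\times I$. By Lemma \ref{l:step}(i) and uniqueness of collars, we may take $F_n=F_n\times0$ and $F_{n+1}=F_n\times1$.

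The manifold $X$ is obtained from the fundamental domain
$$[U_{n+1},\tau U_{n+1}]=W_n\cup_{\tau F_n}\tau B_n$$
by gluing $F_{n+1}$ to $\tau F_{n+1}$. By Lemma \ref{l:step}(ii) there is a Morse function $W_n\to[0,\frac12]$ with critical points of index $1$ only, equal to $0$ on $F_{n+1}$ and to $\frac12$ on the upper boundary $Q$, and restricting to a projection on the vertical annuli. Extend it by the projection of $\tau B_n\cong\tau F_n\times[\frac12,1]$ onto the second factor. This defines a map $f:X\to\R/\Z$ in the class $\xi$.

In this model $\pr X$ consists of vertical annuli, on which $f|\pr X$ has no critical points, and of the horizontal surface $Q\setminus\tau F_n$, across which $f$ increases outwards. Round the corners between them, extending $f$ as the height function at the concave corners. The outward normal then never points vertically downwards, so $f$ is outward. Finally, $\chi(X)=\chi(W_n)-\chi(F_{n+1})$, so the number of $1$-handles is $-\chi(X)$.
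\end{proof}

\subsection{From tunnels to a Morse map}\label{ss:end}

\begin{lemm}\label{l:collar}
Let $S$ be a closed surface, and let $r$ be the second coordinate on $S\times[0,1]$. For $i=0,1$ let $f_i$ be a map to $S^1$, defined near $S\times i$, with $\pr f_i/\pr r>0$. If $f_0(\cdot,0)$ and $f_1(\cdot,1)$ are homotopic, then there is a map $f:S\times[0,1]\to S^1$ with $\pr f/\pr r>0$ which equals $f_i$ near $S\times i$.
\end{lemm}

\begin{proof}
Write $f_i(x,r)=f_0(x,0)+u_i(x,r)$ with $u_i$ real-valued. After adding a large integer to $u_1$, all its values on a thin collar exceed those of $u_0$. Now join $u_0$ to $u_1$ by a function with positive $r$-derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asc}]
Replacing $\xi$ by $-\xi$ does not change $\MN$, so assume that $\xi(s)=1$. The manifold $M$ is obtained from $X$ by attaching $m$ two-handles. Hence $\chi(X)=-m$, and Proposition \ref{p:key} gives an outward Morse map $f:X\to S^1$ with $m$ critical points. Write
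$$M\cong X\cup(\pr X\times I)\cup E\cup(\pr M\times I),$$
where $E$ is a cobordism from $\pr X$ to $\pr M$ carrying a Morse function $\psi:E\to[0,1]$ with $m$ critical points, all of index $2$.

On $E$ we apply the perturbation used in \cite{P}. Take a map $h:E\to S^1$ in the class $\xi|E$ which is constant near each critical point of $\psi$. For large $\lambda$, the map $h+\lambda\psi$ has the same critical points as $\psi$, and they are non-degenerate. Like $\psi$, it increases inwards along the lower boundary of $E$ and outwards along the upper boundary.

By Lemma \ref{l:collar}, join $f$ to $h+\lambda\psi$ across $\pr X\times I$. In the same way, join $h+\lambda\psi$ across $\pr M\times I$ to $\varphi(x)+r$, where $\varphi$ is any fibration of $\pr M$ in the class $\xi|\pr M$. No critical points are created. The resulting map belongs to $\xi$, since it does so on $X$ and $\pi_1(X)\to\pi_1(M)$ is onto. It is a regular Morse map with $2m$ critical points.
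\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:asc} gives $\MN\leq2t_\infty$, and Proposition \ref{p:lower} gives the opposite inequality.
\end{proof}

\section{Applications and examples}\label{s:ex}

\begin{proof}[Proof of Corollary \ref{c:surf}]
Present each component of $S$ as a disc with bands. In each component keep one band on whose core loop $\xi$ is non-zero. Take the cocores of all the other bands as tunnels; there are $-\chi(S)$ of them. What remains of $S$ is a union of annuli and M\"obius bands, whose regular neighbourhoods are solid tori.

So the exterior $X$ is a union of handlebodies glued along annuli, and $\xi$ is injective on the fundamental group of each annulus. These annuli are thus incompressible, and $X$ is irreducible. The group $\Ker\xi$ acts on the Bass--Serre tree of this decomposition with trivial edge stabilizers and free vertex stabilizers. Hence it is free, and Theorem \ref{t:main} applies.
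\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cross}]
An orientation-reversing loop on $S$ has intersection number $1$ with $S$ modulo $2$. So its linking number with $L$ is odd. Apply Corollary \ref{c:surf}.
\end{proof}

In this situation the cocores of all the bands give $t(L)\leq b_1(S)$, so \eqref{f:P} yields only $\MN(L)\leq2b_1(S)$. Corollary \ref{c:cross} also contains the free genus estimate of \cite{HR}: add a small half-twisted band to a free Seifert surface.

\begin{proof}[Proof of Corollary \ref{c:mont}]
The orientation hypothesis passes from each tangle to the next. In a tangle with even denominator the two left ends belong to one strand, so in that case the hypothesis does hold.

Renumber the tangles cyclically so that $D(T_1)$ is not fibred if $k>0$. Call $T_i$ {\it marked} if $i=1$ or $D(T_i)$ is not fibred. In each marked tangle, join the two strands by the standard tunnel, after which the exterior of the tangle becomes the product of a four-holed sphere with an interval. We claim that these $\max(1,k)$ tunnels form a cyclically free system.

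Their exterior $X$ is irreducible, since $L$ is non-split. It is homeomorphic to the exterior of the tangle $T_2+\dots+T_r$ with its tunnels. We build it from a thickened twice-holed disc, whose group is free, by adding one tangle $T$ at a time. Let $G$ and $G'$ be the fundamental groups before and after such a step, and let $J$ and $J'$ be the kernels of $\xi$ on them. It suffices to show that $J'$ is the free product of $J$ and a free group.

The tangle $T$ is attached along its left twice-holed disc. The group of this disc is free on two positive meridians $a,y$. By the orientation hypothesis we can choose them so that the outer boundary of the disc is $ya^{-1}$.

Suppose first that $T$ is marked. Then $G'=G*\langle v\rangle$, where we may take $\xi(v)=0$. So $J'$ is the free product of $J$ and the free group on the elements $a^jva^{-j}$, $j\in\Z$.

Now suppose that $T$ is not marked. Its group is free on $a$ and a positive meridian $b$ of the other strand. In this group $y$ is a reduced word $\omega(a,b)$ of the form $\alpha a\alpha^{-1}$ or $\alpha b\alpha^{-1}$. By van Kampen's theorem,
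$$G'=\langle G,b\mid\omega(a,b)=y\rangle,\qquad
\pi_1(C_{D(T)})=\langle a,b\mid\omega(a,b)\,a^{-1}\rangle .$$
Rewrite $\omega(a,b)a^{-1}$ as a word $w$ in the letters $v_j=a^j(ba^{-1})a^{-j}$. Each letter $b^{\pm1}$ contributes one letter $v_j^{\pm1}$. A subword $b^{\pm1}a^lb^{\mp1}$ with $l\neq0$ contributes two letters with different subscripts. If $\alpha$ involves $b$, then the last and the first $b$-letters of the cyclic word $\omega a^{-1}$ are separated by $a^{-1}$. So $w$ is cyclically reduced.

We now use the criterion of Moldavanskii and Brown \cite{Mo}, \cite[\S4]{Br}. For a two-generator group with one cyclically reduced relator $w$ in the letters $v_j$, the kernel of $\xi$ is finitely generated if and only if $w$ is non-empty and its least and greatest subscripts $p$ and $q$ each occur exactly once. This is the case here, since $D(T)$ is fibred.

By the Reidemeister--Schreier method, $J'$ is obtained from $J$ by adding the generators $v_j$, $j\in\Z$, and the relations
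$$w^{(i)}=a^i(ya^{-1})a^{-i},\qquad i\in\Z .$$
Here $w^{(i)}$ is $w$ with all subscripts raised by $i$, and the right-hand sides lie in $J$. Use the relations with $i=0,1,\dots$ to eliminate $v_{q+i}$, and those with $i=-1,-2,\dots$ to eliminate $v_{p+i}$. What remains is the free product of $J$ and the free group on $v_p,\dots,v_{q-1}$.
\end{proof}

Upper bounds for particular links of this kind can also be sought by H.~Goda's method of Murasugi sums \cite{Go}. The argument above needs no Seifert surface for $L$.

\begin{proof}[Proof of Corollary \ref{c:gap}]
Let $K$ be the pretzel knot $P(6,3,\dots,3)$, with $n$ entries equal to $3$. The trefoil is fibred, so $\MN(K)\leq2$ by Corollary \ref{c:mont}.

To see that $K$ is not fibred we use J.~Conway's formulas \cite{Co}
$$\nabla_{N(S+T)}=\nabla_{N(S)}\nabla_{D(T)}+\nabla_{D(S)}\nabla_{N(T)},\qquad
\nabla_{D(S+T)}=\nabla_{D(S)}\nabla_{D(T)},$$
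valid for tangles whose ends are alternately incoming and outgoing. For a pair of adjacent columns of $3$ crossings, $\nabla_N=\pm z(1+z^2)(3+z^2)$ and $\nabla_D=(1+z^2)^2$. For the column of $6$ crossings, $\nabla_N=1$ and $\nabla_D=\pm3z$. Hence
$$\nabla_K=(1+z^2)^{n-1}\Big(1+z^2\pm\frac{3n}2\,z^2(3+z^2)\Big).$$
This polynomial is not monic. So $\MN(K)=2$ and $t_\infty(K)=1$. The standard diagram of $K$ is prime and alternating, and $K$ is not a torus knot, since it is not fibred. Such knots are hyperbolic by W.~Menasco's theorem \cite{Me}.

The diagram has $n+1$ maxima, so $t(K)\leq n$. Each column has a multiple of $3$ crossings, so any colouring of the $n+1$ top arcs extends to a Fox $3$-colouring. This gives $3^{n+1}$ homomorphisms from $\pi_1(C_K)$ to the symmetric group on three letters, all with the same sign character. A group with $t(K)+1$ generators has at most $3^{t(K)+1}$ such homomorphisms. Thus $t(K)=n$.
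\end{proof}

For $n=2$ the pretzel surface of this knot is non-orientable, has $b_1=2$, and has a handlebody as exterior. So the bound of Corollary \ref{c:cross} is attained by $P(6,3,3)$, and there it is smaller than $2t$.

\section{Other manifolds, and a question}\label{s:gen}

The definitions of $\MN$ and $t_\infty$ make sense for every pair $(M,\xi)$ satisfying $(*)$, and Section \ref{s:proof} was written in this generality. We have therefore proved the following.

\begin{theo}\label{t:gen}
Let $M$ be a compact connected oriented $3$-manifold whose boundary is a non-empty union of tori. Let $\xi\in H^1(M;\Z)$ be a primitive class which is non-zero on each boundary torus. Then
$$\MN(M,\xi)=2t_\infty(M,\xi).$$
\end{theo}

For these pairs the theorem replaces the upper bounds of \cite{BM} and \cite{CEP}, which do not depend on $\xi$, by the exact value for each $\xi$. Irrational classes and manifolds with annular sutures are not treated here.

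The full hypothesis \eqref{f:asc} was used only in Lemma \ref{l:H}. Elsewhere it was enough that $\Ker\xi$ be locally free.

\medskip
{\bf Question.} Suppose that $L$ has a system of $m$ tunnels whose exterior $X$ is irreducible, and that the kernel of $\xi:\pi_1(X)\to\Z$ is locally free. Must $\MN(L)\leq2m$?

\medskip
For knots and $m=0$ the answer is yes, by \cite{FF}.

\end{document}
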